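\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiterX\ip[2]{\langle}{\rangle}{#1,#2}
\def\R{\mathbb{R}}
\def\Pr{\mathbb{P}}
\def\I{\mathcal{I}}
\def\K{\mathcal{K}}
\def\e{\varepsilon}
\def\tran{\mathsf{T}}
\def\one{\mathbf{1}}
\def\cx{\preceq_{\mathrm{cx}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Discrepancy, convex order and optimal discard rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smirnov and Vershynin confined a symmetric random walk to twice a convex body by discarding steps online, at a cost measured by the Fisher information of a density on the body. We show that the walk can be dominated by this density in the convex order. It then stays in the body itself, and for small steps the cost is unchanged. The method also covers non-symmetric steps, and for Gaussian steps it lowers the cost by an unbounded factor. Matching lower bounds determine the optimal discard rate of every symmetric convex body up to an absolute constant, both for unit steps and for Gaussian steps.
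\end{abstract}

\maketitle

\section{Introduction}

\subsection{Random walks}

Let $X_1,X_2,\ldots$ be independent mean zero random vectors in $\R^d$. The basic example is $X_j=\e_jv_j$, with fixed vectors $v_j$ and independent Rademacher signs $\e_j$. An {\em online algorithm} sees the steps one at a time and irrevocably accepts or discards each. It may be randomized, and at time $k$ it may use the laws of $X_1,\ldots,X_k$ but nothing about later steps. It produces the walk
$$
S_k=\sum_{j\le k\text{ accepted}}X_j .
$$
By a {\em convex body} we mean a compact, convex, origin-symmetric set with nonempty interior.

{\em How many steps have to be discarded to hold $S_k$ in a given convex body $K$?}

\subsection{Fisher information}

Call a probability density $\rho$ on $\R^d$ {\em regular} if it has a finite first moment and $\sqrt\rho\in W^{1,2}(\R^d)$. Throughout, $W$ is a random vector with density $\rho$, and
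$$
\I_\rho=\E\,\nabla\log\rho(W)\,\nabla\log\rho(W)^\tran=4\int\nabla\sqrt\rho\;\nabla\sqrt\rho^{\,\tran}
$$
is the Fisher information matrix. For the steps $\e_jv_j$ and a density $\rho$ supported in $K$, Smirnov and Vershynin \cite[Theorem~1.1]{SV} found an online algorithm with
\begin{equation}\label{eq: SV}
S_k\in 2K\ \text{ for all }k,\qquad
\E\#\{\text{discarded}\}\le\frac12\sum_{j=1}^n\theta_j,
\qquad\text{where }\theta_j=\sqrt{v_j^\tran\I_\rho v_j}.
\end{equation}
They run a stationary Metropolis chain in $K$. The dilation by $2$ comes from its random starting point, and stationarity rests on the symmetry of the steps. We will replace stationarity by a weaker invariant.

\subsection{Discrepancy in convex order}

Write $S\cx W$ if $\E U(S)\le\E U(W)$ for every convex $U:\R^d\to\R$. If $W$ takes values in $K$, the choice $U=\operatorname{dist}(\cdot,K)$ shows that $S\in K$ almost surely. Here is the main result.

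\begin{theorem}\label{thm: main}
Let $\rho$ be an even regular density, and let $X_k=\e_kv_k$ with fixed $v_k\in\R^d$. Put $Z_k=\ip{\nabla\log\rho(W)}{v_k}$. There is an online algorithm such that, for every $k$, we have $S_k\cx W$ and
\begin{equation}\label{eq: main}
\Pr\{\text{step $k$ is discarded}\}\le\frac12\E\abs{Z_k}+\frac12\min\Big\{\E\abs{Z_k},\ \E\big(37\abs{Z_k}-1\big)_+\Big\}.
\end{equation}
In particular, if $\rho$ vanishes outside a convex body $K$, then
$$
S_k\in K\ \text{ for all }k,\qquad
\Pr\{\text{step $k$ is discarded}\}\le
\begin{cases}
\theta_k/2&\text{if }\theta_k\le1/722,\\
\theta_k&\text{always}.
\end{cases}
$$
\end{theorem}

Thus, for small steps, \eqref{eq: SV} holds with $K$ in place of $2K$. For arbitrary steps, we recover \eqref{eq: SV} by applying the theorem to the density of $2W$. Evenness costs nothing: Fisher information is convex in the density, so symmetrizing $\rho$ does not increase $\I_\rho$. The numerical constants $37$ and $722$ have not been optimized.

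\subsection{Example: the cube}

On $[-T,T]^d$ take $\rho(x)=T^{-d}\prod_i\cos^2(\pi x_i/2T)$. Its Fisher information matrix is $\pi^2/T^2$ times the identity \cite[Section~1.6]{SV}, and $\E\abs{Z_k}\le\sqrt{2\pi}\,\norm{v_k}_2/T$ by the cube density lemma of \cite[Section~2]{GFL}. Since $(37t-1)_+\le37^2t^2/4$, we obtain:

\begin{corollary}[Combinatorial discrepancy]
For the steps $\e_kv_k$ with $\norm{v_k}_2\le1$, an online algorithm maintains $\norm{S_k}_\infty\le T$ and discards each step with probability at most
$$
\frac{\sqrt{\pi/2}}{T}+\frac{1700}{T^2}.
$$
\end{corollary}

For the same cube, \eqref{eq: SV} gives $\pi/T$, and inserting the lemma of \cite{GFL} into its proof gives $\sqrt{2\pi}/T$. The corollary halves the latter as $T\to\infty$. The long-run rate cannot be below $1/(2T+1)$ \cite[Proposition~1.4]{SV}.

\subsection{Random steps}

Domination in convex order can be maintained even when the steps are not symmetric. Below, $c$ and $C$ denote positive absolute constants.

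\begin{theorem}\label{thm: random}
Let $\rho$ be a regular density with mean zero. Let $X_1,X_2,\ldots$ be independent with mean zero and finite variance, and put $\tau_k=\E X_k^\tran\I_\rho X_k$. There is an online algorithm with $S_k\cx W$ for all $k$, which discards step $k$ with probability at most
\begin{enumerate}
\item[(a)] $C(A)\sqrt{\tau_k}$, if $\norm{\ip{p}{X_k}}_{L^4}\le A\norm{\ip{p}{X_k}}_{L^2}$ for all $p\in\R^d$;
\item[(b)] $C\sqrt{\tau_k/\log(2+1/\tau_k)}$, if $X_k$ is Gaussian.
\end{enumerate}
\end{theorem}

Suppose the steps are isotropic, and let $\rho$ be the square of the first Dirichlet eigenfunction of $K$. Then $\tau_k=4\lambda_1(K)$, where $\lambda_1(K)$ is the first Dirichlet eigenvalue. For symmetric steps, \cite[Corollary~1.2]{SV} gives a discard rate of order $\sqrt{\lambda_1(K)}$. Part (a) extends this, for example, to all isotropic log-concave steps. Part (b) beats it by a factor that tends to infinity as $\lambda_1(K)\to0$.

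Some assumption is needed in (a). Take $X_k=e_i-\frac1d(1,\ldots,1)$ with $i$ uniformly random, and $K=[-T,T]^d$, so that $\tau_k\le\pi^2/T^2$. A time interval in which some index $i$ never occurs can contain at most $2Td$ accepted steps. By the coupon collector's theorem, an interval of length $\frac12d\log d$ typically misses an index. So for fixed $T$ and large $d$, nearly all steps must be discarded.

\subsection{Related results}

The Fisher information method of \cite{SV} was a starting point for the proof of the Koml\'os conjecture by Guo, Fang and Lu \cite{GFL}. Ercan \cite{Ercan} then constructed random signings dominated in convex order, using epigraphs and separation. These results choose the signs offline and control the final sum. Online choices of signs are studied in \cite{KRR,AdenAli,AT}; the last two papers couple several stationary walks. Lei \cite{Lei} combined the Metropolis rule of \cite{SV} with Gaussian small-ball estimates to find the sharp prefix discrepancy in two-sample thinning.

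We borrow the convex order viewpoint from \cite{Ercan}. Our main tool, the majorant \eqref{eq: majorant}, adapts the long-chord transform of Banaszczyk \cite{Ban} to functions, with a new term that charges for short chords instead of deleting them. The decision rules come from a minimax theorem. So, like the algorithm of \cite{KRR} and unlike that of \cite{SV}, ours are not claimed to be computationally efficient.

\subsection{Optimality}

The {\em information capacity} of $K$, introduced in \cite{SV}, is
$$
I(K)=\inf\norm{\I_\rho}^{1/2},
$$
where the infimum is over regular densities vanishing outside $K$. By shrinking and mollifying, one may restrict it to smooth densities supported in the interior. Unit steps can be confined to $K$ at a discard rate $O(I(K))$, and a matching lower bound was proved in \cite{SV} in dimension one. It holds for every body.

\begin{theorem}[Optimality for unit steps]\label{thm: lower}
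Let $K\subset\R^d$ be a convex body and $\theta=\min\{I(K),1\}$. For every $n$ there are unit vectors $v_1,\ldots,v_n$ such that any algorithm, online or not, that keeps the walk with steps $\e_kv_k$ in $K$ has
$$
\E\#\{\text{discarded}\}\ge c\,\theta n-Cd/\theta .
$$
\end{theorem}

Hence, in the worst case over unit vectors, no more than a constant factor can be gained over \eqref{eq: SV}. The gain for Gaussian steps is sharp too.

\begin{theorem}[Optimality for Gaussian steps]\label{thm: gauss}
Let $K$ be a convex body with $\lambda=\lambda_1(K)\le c$. Any online algorithm that keeps the walk with standard Gaussian steps in $K$ has
$$
\liminf_{n\to\infty}\frac1n\E\#\{\text{discarded among the first $n$}\}\ge c\sqrt{\frac{\lambda}{\log(1/\lambda)}} .
$$
\end{theorem}

\section{A convex majorant}

A {\em test function} is a smooth, convex, Lipschitz function on $\R^d$. By mollification and monotone convergence, it suffices to check the convex order on test functions. We write $[s]_a^b=\min\{\max\{s,a\},b\}$.

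\begin{lemma}[From test functions to a decision rule]\label{lem: minimax}
Let $Y_1,\ldots,Y_m,Y$ be integrable random vectors, let $c_1,\ldots,c_m\ge0$, and let $\mathcal F\ni0$ be a convex cone of Lipschitz functions. Suppose that
$$
\E\min_i\,[F(Y_i)+c_i]\le\E F(Y)+\delta\quad\text{for all }F\in\mathcal F.
$$
Then a randomized rule that observes $Y_1,\ldots,Y_m$ can select an index $\iota$ so that $\E c_\iota\le\delta$ and $\E F(Y_\iota)\le\E F(Y)$ for all $F\in\mathcal F$.
\end{lemma}

\begin{proof}
A rule is a probability vector $(a_1,\ldots,a_m)$ depending measurably on $(Y_1,\ldots,Y_m)$. The rules form a convex, weak$^*$ compact subset of $(L^\infty)^m$. The payoff $\E\sum_ia_i[F(Y_i)+c_i]-\E F(Y)$ is affine in $F$, and affine and weak$^*$ continuous in the rule. By assumption, for each $F$ some rule has payoff at most $\delta$. By the minimax theorem \cite{Fan}, one rule achieves this for all $F$. Now take $F=0$ for the first claim. For the second, replace $F$ by $tF$ and let $t\to\infty$.
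\end{proof}

For a step $u$ at a position $x$, the lemma leads to the function $\min\{U(x+u),U(x)+1\}$. It is not convex in $x$, so we look for a convex function just above it. Given a test function $U$, put
$$
E(z)=U(x+zu)+1-z,\qquad z\in\R.
$$
Thus $E(1)$ corresponds to accepting and $E(0)$ to discarding. For a parameter $\kappa\in\{3,7\}$, define
\begin{equation}\label{eq: majorant}
U_u(x)=\inf\,\max\big\{E(a),\ E(b),\ U(x)+\kappa-2(b-a)\big\},
\end{equation}
where the infimum is over all intervals $[a,b]$ that meet $[0,1]$.

\begin{lemma}[The majorant]\label{lem: majorant}
The function $U_u$ is convex and Lipschitz, and $-\Lip(U)\norm u_2\le U_u-U\le\kappa$. Moreover:
\begin{enumerate}
\item[(i)] if $\kappa=3$, then $U_u(x)\ge\min\{E(0),E(1)\}$;
\item[(ii)] if $\kappa=7$, then either $U_u(x)\ge U(x)+3$, or $U_u(x)$ is at least each of the numbers $\min\{E(0),E(2)\}$ and $\min\{E(-1),E(1)\}$.
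\end{enumerate}
\end{lemma}

\begin{proof}
Since $E$ is convex, $\max\{E(a),E(b)\}$ is the maximum of $E$ on $[a,b]$. This gives the lower bound on $U_u-U$, and $a=b=0$ gives the upper bound. The maximum in \eqref{eq: majorant} is jointly convex in $(x,a,b)$ and uniformly Lipschitz in $x$, and the constraints $a\le b$, $a\le1$, $b\ge0$ are convex. So $U_u$ is convex and Lipschitz.

(i) If $b-a<1$, the third term exceeds $E(0)$. Otherwise $[a,b]$ contains $0$ or $1$.

(ii) If $b-a<2$, the third term exceeds $U(x)+3$. Otherwise $[a,b]$ contains $0$ or $1$ together with a neighboring integer, so it meets both $\{0,2\}$ and $\{-1,1\}$.
\end{proof}

\section{Upper bound: proof of Theorem~\ref{thm: main}}

In this section $\kappa=7$. Fix a vector $v\ne0$ and put $Z=\ip{\nabla\log\rho(W)}{v}$. We first show that the majorant is cheap on average.

\begin{lemma}[The cost of convexity]\label{lem: cost}
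For every test function $U$,
$$
\E\big[U_v(W)+U_{-v}(W)-2U(W)\big]\le\E\abs Z+2\E\big(37\abs Z-1\big)_+ .
$$
\end{lemma}

\begin{proof}
By Fubini's theorem we may work on a single line parallel to $v$, parametrized so that $v=1$. On almost every such line $\rho$ is absolutely continuous and $\rho,\rho'$ are integrable. With $\sigma_\pm=U_{\pm v}-U$, we have to prove
\begin{equation}\label{eq: line}
\int(\sigma_++\sigma_-)\rho\le\int\abs{\rho'}+2\int\big(37\abs{\rho'}-\rho\big)_+ .
\end{equation}

{\em Step 1: a pointwise bound.} Let $D(t)=U(t)-t$ and
$$
g(x)=1+\min_{[x,x+1]}D-D(x)=\int_0^1\min\{U'(x+t),1\}\,dt .
$$
By \eqref{eq: majorant}, every interval $J$ of length $5$ that meets $[x,x+1]$ gives
$$
\sigma_+(x)\le\max\big\{1+\max_JD-D(x),\,-3\big\}.
$$
If $D$ is monotone, then $J=[x+1,x+6]$ or $J=[x-5,x]$ gives $\sigma_+\le\max\{g,-3\}$. In this case put $\beta=0$ and $\ell=0$.

Otherwise the convex function $D$ tends to infinity in both directions. Choose $\ell$ and $h\ge0$ with $D(\ell)=D(\ell+5)=\min D+h$. For $x<\ell-1$, take $J=[x+1,x+6]$; for $x>\ell+5$, take $J=[x-5,x]$. Both choices again give $\sigma_+(x)\le\max\{g(x),-3\}$. For the remaining $x$, the interval $J=[\ell,\ell+5]$ gives $\sigma_+(x)\le\max\{g(x),-3\}+h$, while $\sigma_+\le7$ always. Put $\beta=\min\{h/5,2\}$. By convexity, $D'\ge\beta$ on $[\ell+5,\infty)$.

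Let $\phi(s)=[s]_{-1}^1$ and $\gamma(s)=[s-1]_0^2$, so that $[s]_{-3}^1=\phi(s)-\gamma(-s)$. In both cases we have shown that
\begin{equation}\label{eq: pointwise}
\sigma_+(x)\le\int_0^1\big[\phi(U'(x+t))-\gamma(-U'(x+t))\big]\,dt+5\beta\,\one_{[\ell-1,\ell+5]}(x),
\end{equation}
where $0\le\beta\le2$ and $\gamma(U')\ge\beta$ on $[\ell+5,\infty)$.

{\em Step 2: integration by parts.} Add \eqref{eq: pointwise} to its mirror image for $\sigma_-$ and regroup:
$$
\sigma_++\sigma_-\le f'+R_++R_-,
$$
where
$$
f(x)=\int_{-1}^1(1-\abs t)\,\phi(U'(x+t))\,dt,\qquad
R_+(x)=5\beta\,\one_{[\ell-1,\ell+5]}(x)-\int_0^1\gamma(U'(x-t))\,dt,
$$
and $R_-$ is the mirror analog of $R_+$. Since $\abs f\le1$, we have $\int f'\rho\le\int\abs{\rho'}$.

Let $f_+$ vanish on $(-\infty,\ell-1]$ and have derivative $5\cdot\one_{[\ell-1,\ell+5]}+\one_{[\ell-1,\ell+6]}$. Then $0\le f_+\le37$ and
$$
R_+\le\beta\big(5\cdot\one_{[\ell-1,\ell+5]}-\one_{(\ell+6,\infty)}\big)=\beta\big(f_+'-\one_{[\ell-1,\infty)}\big).
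$$
Therefore
$$
\int R_+\rho\le\beta\int_{\ell-1}^\infty(-f_+\rho'-\rho)\le2\int(-37\rho'-\rho)_+ .
$$
In the same way, $\int R_-\rho\le2\int(37\rho'-\rho)_+$. Summing the three bounds gives \eqref{eq: line}.
\end{proof}

We now describe the algorithm. It maintains two random vectors with
\begin{equation}\label{eq: invariant}
S_k=\frac{w_k+y_k}2,\qquad w_k\sim\rho,\qquad y_k\cx W .
\end{equation}
By convexity, this implies $S_k\cx W$. To start, sample $w_0\sim\rho$ and set $y_0=-w_0$, which has density $\rho$ because $\rho$ is even.

Let $(w,y)$ be the current state and $u=\e v$ the next step. We give two updates that preserve \eqref{eq: invariant}; the algorithm uses the one with the better bound. Both use the elementary inequality
\begin{equation}\label{eq: TV}
\int\abs{\rho(x+tv)-\rho(x)}\,dx\le t\E\abs Z,\qquad t\ge0.
\end{equation}

{\em The Metropolis update.} This is the rule of \cite{SV} with a doubled step. Keep $y$ fixed, and replace $w$ by $w+2u$ with probability $\min\{1,\rho(w+2u)/\rho(w)\}$. Reversibility preserves the law of $w$. The discard probability is $\frac12\int\abs{\rho(x+2v)-\rho(x)}\,dx\le\E\abs Z$.

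{\em The joint update.} Allow the four moves
$$
(w,y)\mapsto(w+iu,\ y+zu),\qquad(i,z)\in\{(1,1),\ (0,2),\ (0,0),\ (1,-1)\},
$$
with costs $2-i-z$. The first two accept the step and cost $0$. The last two discard it and cost $2$. We apply Lemma~\ref{lem: minimax} with $Y=(W,W)$ to the cone of functions $V(w)+U(y)$, where $V$ is Lipschitz and $U$ is a test function. We claim that
\begin{equation}\label{eq: joint}
\min_{(i,z)}\Big\{\big[V(w+iu)+1-i\big]+\big[U(y+zu)+1-z\big]\Big\}\le V(w)+\phi\big(V(w+u)-V(w)\big)+U_u(y).
\end{equation}
If $U_u(y)\ge U(y)+3$, use the move $(0,0)$ and the bound $\phi\ge-1$. Otherwise choose $i\in\{0,1\}$ to minimize the first bracket, which is then at most $V(w)+\phi(V(w+u)-V(w))$. By Lemma~\ref{lem: majorant}(ii), one of the two values of $z$ allowed for this $i$ makes the second bracket at most $U_u(y)$. This proves \eqref{eq: joint}.

The sign $\e$ is independent of $(w,y)$. Since $\phi$ is odd and $w\sim\rho$, \eqref{eq: TV} gives
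$$
\E\phi\big(V(w+u)-V(w)\big)=\frac12\int\phi\big(V(x+v)-V(x)\big)\big(\rho(x)-\rho(x+v)\big)\,dx\le\frac12\E\abs Z .
$$
Since $U_{\pm v}$ are convex and $y\cx W$, Lemma~\ref{lem: cost} gives
$$
\E U_u(y)\le\E U(W)+\frac12\E\abs Z+\E\big(37\abs Z-1\big)_+ .
$$
So Lemma~\ref{lem: minimax} applies with $\delta=\E\abs Z+\E(37\abs Z-1)_+$, and the resulting rule discards with probability at most $\delta/2$. The new $w$ has density $\rho$, because both $V$ and $-V$ belong to the cone. The new $y$ is dominated by $W$.

The rule at time $k$ is determined by $\rho$ and $v_1,\ldots,v_k$, so the algorithm is online. This proves \eqref{eq: main}.

Finally, put $\theta=(\E Z^2)^{1/2}$, so that $\E\abs Z\le\theta$. If $\theta\le1/722$, then for all $t$,
$$
\frac{(t-\theta)^2}{2\theta}\ge37(t-\theta)-\frac{37^2}2\theta\ge37t-1 .
$$
Hence $t+(37t-1)_+\le t^2/(2\theta)+\theta/2$. Substitute $t=\abs Z$ and take expectations to get $\delta\le\theta$. \qed

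\section{Upper bound: proof of Theorem~\ref{thm: random}}

In this section $\kappa=3$. We have $S_0=0\cx W$ by Jensen's inequality. Suppose that $S_{k-1}\cx W$, and write $X=X_k$ and $\tau=\tau_k$. Discarding always preserves the domination, so we may assume that $\tau\le c$. With $W$ independent of $X$, Lemma~\ref{lem: majorant} gives
$$
\E\min\{U(S_{k-1}+X),\,U(S_{k-1})+1\}\le\E U_X(S_{k-1})\le\E U_X(W).
$$
By Lemma~\ref{lem: minimax}, it suffices to bound $\E[U_X(W)-U(W)]$ uniformly over test functions $U$.

\subsection{Reduction to linear functions}

For $s\le3$, put $L_s=(5-s)/2$. Then
$$
\ip{\nabla U(x+L_su)}{u}\le s\quad\Longrightarrow\quad U_u(x)-U(x)\le s .
$$
Indeed, the assumption gives $E(z)\le U(x)+sz+1-z$ on $[0,L_s]$. In \eqref{eq: majorant}, take $[a,b]=[1,L_s]$ if $s\le1$, and $[a,b]=[0,1]$ if $s\ge1$.

Let $\chi_s(z)=\one_{\{z>s\}}-\one_{\{s<0\}}$, so that $\int_{-M}^3\chi_s(z)\,ds=[z]_{-M}^3$ for $0\le M\le\infty$. Since $U_u-U\le3$, the implication above yields
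$$
U_u(x)-U(x)\le\int_{-\infty}^3\chi_s\big(\ip{\nabla U(x+L_su)}{u}\big)\,ds .
$$
Integrate against $\rho$ and shift $x$ by $L_su$. Writing $Z_x=\ip{\nabla U(x)}{X}$, we get
\begin{equation}\label{eq: Q}
\E[U_X(W)-U(W)]\le\int_{\R^d}Q(x)\,dx,\qquad
Q(x)=\E\int_{-\infty}^3\rho(x-L_sX)\,\chi_s(Z_x)\,ds .
\end{equation}
Fubini's theorem applies because $\abs{Z_x}\le\Lip(U)\norm X_2$.

Let $\psi=\sqrt\rho$ and
$$
H(x,u)=\sup_{L>0}\frac1L\int_0^L\abs{\partial_u\psi(x-tu)}\,dt,\qquad h(x)^2=\E H(x,X)^2 .
$$
The one-sided Hardy--Littlewood maximal operator has norm at most $2$ on $L^2(\R)$. Hence
\begin{equation}\label{eq: h}
\int h^2\le4\E\int(\partial_X\psi)^2=\tau,\qquad\int\psi h\le\sqrt\tau .
\end{equation}
We have $\abs{\psi(x-L_sX)-\psi(x)}\le L_sH(x,X)$ almost everywhere, and $\chi_s\le0$ for $s<0$. Expanding the square, we obtain
$$
\rho(x-L_sX)\chi_s\le\rho(x)\chi_s+2\psi(x)L_sH\abs{\chi_s}+L_s^2H^2\,\one_{\{s\ge0\}} .
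$$
For any $M\in[0,\infty]$, which may depend on $x$, we can drop the nonpositive contribution of $s<-M$ to $Q(x)$. Note that $2L_s\le5+\abs s$ and $\int_0^3L_s^2\,ds\le10$. With $\bar Z=[Z_x]_{-M}^3$, the Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq: Qbound}
Q(x)\le\rho(x)\E\bar Z+\psi(x)h(x)\,\norm[\big]{(5+\abs{\bar Z})\bar Z}_{L^2}+10h(x)^2 .
\end{equation}
It remains to choose $M$. Write $\omega=\norm{Z_x}_{L^2}$.

\subsection{Proof of (a)}

H\"older's inequality gives $\E\abs{Z_x}\ge\omega/A^2$. As $\E Z_x=0$, the negative part of $Z_x$ has mean at least $\omega/(2A^2)$. By the Paley--Zygmund inequality,
$$
\Pr\{Z_x\le-\omega/(4A^2)\}\ge1/(16A^4).
$$
If $\omega\ge192A^6$, choose $M=48A^4$; then $\E\bar Z\le3-M/(16A^4)=0$ and $\abs{\bar Z}\le M$. Otherwise choose $M=\infty$; then $\E\bar Z\le\E Z_x=0$, and the norm in \eqref{eq: Qbound} is at most $5\omega+A^2\omega^2$. In both cases $Q\le C(A)\psi h+10h^2$. By \eqref{eq: h}, $\int Q\le C(A)\sqrt\tau+10\tau$, which proves (a).

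\subsection{Proof of (b)}

Choose $M=4$. By symmetry, $\E\bar Z=-\int_3^4\Pr\{Z_x>s\}\,ds\le-\Pr\{Z_x>4\}$. The norm in \eqref{eq: Qbound} is at most $9\min\{\omega,4\}$.

If $\Pr\{Z_x>4\}\le\tau^{1/4}$, then $\omega\le C/\sqrt{\log(1/\tau)}$, since $Z_x$ is Gaussian. Otherwise the first two terms of \eqref{eq: Qbound} sum to at most
$$
-\tau^{1/4}\psi^2+36\psi h\le324\,\tau^{-1/4}h^2 .
$$
By \eqref{eq: h}, $\int Q\le C\sqrt{\tau/\log(1/\tau)}+324\tau^{3/4}+10\tau$, which proves (b). \qed

\section{Lower bound: proof of Theorem~\ref{thm: lower}}

Dilating $K$ makes confinement easier and lowers $I(K)$, so we may assume that $\theta=I(K)\le1/250$. Fix a smooth density $\rho$ supported in $K$ with $\norm{\I_\rho}\le2\theta^2$. Put
$$
N=\Big\lfloor\frac1{72\theta^2}\Big\rfloor,\qquad R=\sqrt{N/864}\ge1,\qquad m=\lfloor n/N\rfloor .
$$
The first $mN$ vectors $v_j$ will form $m$ blocks, the $i$-th of which repeats a unit vector $u_i$ exactly $N$ times. The remaining vectors are arbitrary. Let $\xi_i$ be the sum of the signs in block $i$, and define the convex set
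$$
\K=\Big\{z\in\R^m:\ \sum_{i\le k}z_iu_i\in K\text{ for all }k\le m\Big\}.
$$
Let $Y\in\R^m$ be independent of everything else, with independent coordinates of Laplace density $e^{-\abs t/R}/(2R)$. We compare two small-ball probabilities. The first estimate is a Donsker--Varadhan type bound \cite{DV}.

\begin{lemma}[Short steps are easy to confine]\label{lem: easy}
For any unit vectors $u_1,\ldots,u_m$,
$$
\Pr\{Y\in2\K\}\ge\exp(-mR^2\theta^2/2).
$$
\end{lemma}

\begin{proof}
Let $P_if(x)=\E f(x+Y_iu_i)$. Suppose $f$ lies between two positive constants. Then $F=P_if$ satisfies $F-R^2F''=f$, where primes denote derivatives along $u_i$. Using $\log(1+t)\le t$ and integrating by parts,
$$
\int\rho\log\frac fF\le-R^2\int\rho\frac{F''}F=R^2\int\Big[\rho'\frac{F'}F-\rho\Big(\frac{F'}F\Big)^2\Big]\le\frac{R^2}4\int\frac{(\rho')^2}\rho\le\frac{R^2\theta^2}2 .
$$
Let $q$ equal $1$ on $K$ and $\eta>0$ elsewhere. Define $f_m=q$ and $f_{i-1}=q\,P_if_i$. Since $q=1$ on the support of $\rho$, iteration gives $\int\rho\log f_0\ge-mR^2\theta^2/2$. Apply Jensen's inequality and let $\eta\to0$. We find that the walk with steps $Y_iu_i$ started at $W$ stays in $K$ with probability at least $\exp(-mR^2\theta^2/2)$. On that event $Y\in2\K$.
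\end{proof}

\begin{lemma}[Blocks are hard to confine]\label{lem: hard}
There is a finitely supported distribution on the unit sphere such that, for independent $u_i$ with this distribution,
$$
\Pr\{\xi+Y\in3\K\}\le2^d\exp(-mR^2\theta^2).
$$
\end{lemma}

\begin{proof}
{\em Step 1: the directions.} Consider the symmetric matrices that dominate the Fisher information matrix of some regular density on $K$. They form a convex set, which is disjoint from the open convex set of matrices with all eigenvalues below $\theta^2$. Separation gives a positive semidefinite $B$ with $\tr B=1$ such that $\tr(B\I_p)\ge\theta^2$ for all regular densities $p$ on $K$. Let $u$ be a random unit eigenvector of $B$ with $\E uu^\tran=B$. After rescaling, every nonnegative $G\in W^{1,2}(\R^d)$ that has $\norm G_2=1$ and vanishes outside $6K$ satisfies
\begin{equation}\label{eq: energy}
\E\norm{\partial_uG}_2^2\ge\theta^2/144 .
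\end{equation}

{\em Step 2: the killed walk.} Let $\zeta$ have the law of $\xi_1+Y_1$. Define the operator $T\varphi=\one_{4K}\E\varphi(\cdot+\zeta u)$ on $L^2(4K)$. If $\xi+Y\in3\K$, then the walk with steps $(\xi_i+Y_i)u_i$ stays in $4K$ from every starting point in $K$. Thus
$$
\operatorname{vol}(K)\,\Pr\{\xi+Y\in3\K\}\le\ip{\one_K}{T^m\one_{4K}}\le2^d\operatorname{vol}(K)\norm T^m .
$$
Since $T$ is self-adjoint and preserves positivity, it suffices to show that
\begin{equation}\label{eq: gap}
1-\ip{T\varphi}{\varphi}=\frac12\E\norm{\varphi(\cdot+\zeta u)-\varphi}_2^2\ge R^2\theta^2
\end{equation}
for every nonnegative $\varphi\in L^2(4K)$ of norm one.

{\em Step 3: smoothing.} Let $p=\varphi^2*\rho*\rho$ and $G=\sqrt p$. Then $G$ satisfies \eqref{eq: energy}. The triangle inequality in $L^2(\rho*\rho)$ gives $\norm{G(\cdot+z)-G}_2\le\norm{\varphi(\cdot+z)-\varphi}_2$ for all $z$. We claim that also
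\begin{equation}\label{eq: second}
\norm{\partial_u^2G}_2\le\theta^2 .
\end{equation}
(Convolution estimates of this kind are developed in \cite{BCG,Bobkov}.) Let primes denote derivatives along $u$, and put $j=(\rho')^2/\rho$. Since $p''=\varphi^2*\rho'*\rho'$, the Cauchy--Schwarz inequality gives $(p'')^2\le p\cdot(\varphi^2*j*j)$. So $\int(p'')^2/p\le4\theta^4$. Now let $p_\eta=p+\eta$ and $G_\eta=\sqrt{p_\eta}-\sqrt\eta$. Integration by parts gives $\int p''(p')^2/p_\eta^2=\frac23\int(p')^4/p_\eta^3$, and therefore
$$
\int(G_\eta'')^2=\frac14\int\frac{(p'')^2}{p_\eta}-\Big(\frac16-\frac1{16}\Big)\int\frac{(p')^4}{p_\eta^3}\le\theta^4 .
$$
Letting $\eta\to0$ proves \eqref{eq: second}.

{\em Step 4: Fourier transform.} We have $\E\cos(t\zeta)=(\cos t)^N/(1+R^2t^2)$. This is at most $e^{-Nt^2/2}$ for $\abs t\le\pi/2$, and at most $1/2$ otherwise. Hence
$$
1-\E\cos(t\zeta)\ge\tfrac13\min\{Nt^2,1\}\ge\tfrac13\big(Nt^2-N^2t^4/4\big).
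$$
By Plancherel's theorem, \eqref{eq: energy}, \eqref{eq: second} and the bound $N\theta^2\le1/72$,
$$
\frac12\E\norm{G(\cdot+\zeta u)-G}_2^2\ge\frac13\Big(\frac{N\theta^2}{144}-\frac{N^2\theta^4}4\Big)\ge\frac{N\theta^2}{864}=R^2\theta^2 .
$$
Together with Step 3, this proves \eqref{eq: gap}.
\end{proof}

We now finish the proof. Take the $u_i$ from Lemma~\ref{lem: hard}. Given these vectors and all the signs, let $\mathcal D$ be the least number of discards that keeps the walk in $K$. Let $b_i$ be the sum of the discarded signs in block $i$ for an optimal choice. Then $\xi-b\in\K$ and $\norm b_1\le\mathcal D$. A shift by $b$ changes the density of $Y$ by a factor of at most $e^{\norm b_1/R}$. So, taking probability over $Y$ alone and using Lemma~\ref{lem: easy},
$$
\Pr_Y\{\xi+Y\in3\K\}\ge\Pr_Y\{Y+b\in2\K\}\ge e^{-\mathcal D/R}\exp(-mR^2\theta^2/2).
$$
Take expectations and apply Lemma~\ref{lem: hard} to get $\E e^{-\mathcal D/R}\le2^d\exp(-mR^2\theta^2/2)$. By Jensen's inequality,
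$$
\E\mathcal D\ge\tfrac12mR^3\theta^2-Rd\log2\ge c\,\theta n-Cd/\theta,
$$
because $R$ is of order $1/\theta$ and $N$ is of order $1/\theta^2$. Some realization of $u_1,\ldots,u_m$ attains this bound in expectation over the signs. \qed

\section{Lower bound: proof of Theorem~\ref{thm: gauss}}

We construct a Lipschitz potential that grows on average at every step. Let $\psi$ be the positive first Dirichlet eigenfunction of $K$, normalized so that $\int\psi^2=1$ and $\int\norm{\nabla\psi}_2^2=\lambda$. It is even, and it is log-concave by a theorem of Brascamp and Lieb \cite{BL}. So $f(x)=-\log\psi(x/4)$ is smooth and convex in the interior of $4K$, where it satisfies $\Delta f=\lambda/16+\norm{\nabla f}_2^2$.

For $x$ in the interior of $3K$, put
$$
h(x)=\int f(x+w)\psi(w)^2\,dw,\qquad e(x)=\int\norm{\nabla f(x+w)}_2^2\,\psi(w)^2\,dw .
$$
Then $h$ is convex. Integrating by parts,
$$
\frac\lambda{16}+e(x)=\Delta h(x)=-2\int\ip{\nabla f(x+w)}{\nabla\psi(w)}\,\psi(w)\,dw\le2\sqrt{\lambda\,e(x)} .
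$$
Hence $\Delta h\ge\lambda/16$ and $\norm{\nabla h}_2\le\sqrt e\le2\sqrt\lambda$. Redefine $h$ outside $2K$ as the supremum of its tangent planes at the points of $2K$. It is now convex and $2\sqrt\lambda$-Lipschitz on all of $\R^d$.

Let $B_t$ be standard Brownian motion, and let $T$ be its exit time from $K$. Since $\psi$ is largest at the origin and $\E[\psi(B_1)\one_{\{T>1\}}]=e^{-\lambda/2}\psi(0)$, we have $\Pr\{T>1\}\ge e^{-\lambda/2}\ge1/2$. For $x\in K$, the process $h(x+B_t)$ is a submartingale, and $x+B_t\in2K$ until time $T$. Optional stopping and It\^o's formula give
$$
\mu(x):=\E h(x+B_1)-h(x)\ge\frac\lambda{32}\E\min\{T,1\}\ge\frac\lambda{64}.
$$

Now consider an online algorithm, and condition on the past before step $k$. Write $F=h(S_{k-1}+X_k)-h(S_{k-1})$ and $\mu=\mu(S_{k-1})$, and let $p_k$ be the conditional discard probability. Put $t=\sqrt{8\lambda\log(1/\lambda)}$. Gaussian concentration gives $\Pr\{F-\mu>s\}\le e^{-s^2/(8\lambda)}$ for $s\ge0$, so $\E(F-\mu-t)_+\le3\lambda^{3/2}$. Therefore, conditionally on the past,
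$$
\E\big[h(S_k)-h(S_{k-1})\big]=\mu(1-p_k)-\E\big[(F-\mu)\one_{\{\text{discard}\}}\big]\ge\frac\lambda{64}(1-p_k)-tp_k-3\lambda^{3/2}.
$$
Take expectations and sum over $k\le n$. The left side telescopes and stays bounded, since $S_n\in K$. Thus
$$
\liminf_{n\to\infty}\frac1n\sum_{k\le n}\E p_k\ge\frac{\lambda/64-3\lambda^{3/2}}{t+\lambda/64}\ge c\sqrt{\frac\lambda{\log(1/\lambda)}}
$$
when $\lambda$ is below a small absolute constant. \qed

\end{document}
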